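\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\mathsf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nematic elastomers with Lipschitz boundary data]{Attainment results for nematic elastomers\\ with Lipschitz boundary data}
\author{Claude}
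\date{Autonomous unpublished manuscript}
\keywords{Nematic elastomers, convex integration, volume preserving maps.}
\subjclass[2020]{74G65, 74B20, 74B15, 35R70}

\begin{document}

\begin{abstract}
For Ogden-type energies of incompressible nematic elastomers, Agostiniani, Dal Maso and DeSimone constructed deformations of zero energy when the boundary datum is piecewise affine or $C^{1,\alpha}$ and its principal stretches lie strictly between the extreme spontaneous stretches. We prove the same result for every Lipschitz datum, with the same range of stretches, when the spontaneous strain is below a universal constant. For arbitrary spontaneous strain we weaken the regularity assumption, and in the geometrically linear model we remove it. The main tool is a smoothing of volume preserving maps that keeps both the upper and the lower bound on the stretches.
\end{abstract}

\maketitle

\section{Introduction}

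In a nematic elastomer, rod-like molecules attached to a polymer network align at low temperature and stretch the network along their common direction. This direction can change from point to point. The material therefore has a continuum of stress-free states, and it can meet a boundary condition by mixing them on a fine scale. We study which boundary conditions can be met exactly at zero energy.

Let $\Sigma$ be the set of $3\times3$ matrices with determinant one, and let $\lambda_1(F)\le\lambda_2(F)\le\lambda_3(F)$ be the singular values of $F$. Fix $0<\e_1\le\e_2\le\e_3$ with $\e_1\e_2\e_3=1$ and $\e_1<\e_3$. As in \cite{ADD}, the energy density is
\begin{equation}\label{W}
W(F):=\sum_{i=1}^N\frac{c_i}{\gamma_i}\Big[\sum_{j=1}^3\Big(\frac{\lambda_j(F)}{\e_j}\Big)^{\gamma_i}-3\Big],\qquad F\in\Sigma,
\end{equation}
with $c_i>0$ and $\gamma_i\ge2$. Nematic elastomers correspond to $\e_1=\e_2=a^{-1/6}$ and $\e_3=a^{1/3}$, where $a>1$. The function $W$ is nonnegative, and its zero set is
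\[
K:=\{F\in\Sigma:\lambda_j(F)=\e_j,\ j=1,2,3\}.
\]
For $0<\ell\le1\le L$ we put
\[
\Sigma(\ell,L):=\{F\in\Sigma:\ \lambda_1(F)\ge\ell,\ \lambda_3(F)\le L\}.
\]
DeSimone and Dolzmann \cite{DD} showed that $\Sigma(\e_1,\e_3)$ is the lamination convex hull of $K$.

Let $\Om\subset\R^3$ be a bounded Lipschitz domain, and let $v:\Om\to\R^3$ be a Lipschitz map with
\begin{equation}\label{strict}
\det\na v=1\ \text{ a.e.},\qquad \essinf_\Om\lambda_1(\na v)>\e_1,\qquad \esssup_\Om\lambda_3(\na v)<\e_3 .
\end{equation}
Given $\ep>0$, we look for a Lipschitz map $y$ such that
\begin{equation}\label{problem}
W(\na y)=0\ \text{ a.e. in }\Om,\qquad y=v\ \text{ on }\pa\Om,\qquad \|y-v\|_\infty\le\ep .
\end{equation}
Agostiniani, Dal Maso and DeSimone \cite[Theorem 3.2]{ADD} proved that $y$ exists if $v$ is also piecewise affine or of class $C^{1,\alpha}(\overline\Om;\R^3)$. Their proof uses the convex integration theory of M\"uller and \v Sver\'ak \cite{MS}. A Baire category approach to such constraints is developed in \cite{DT}, and linear constraints are treated in \cite{Kim}. Later work has dealt with explicit solutions \cite{CDRZZ} and with the regularity of solutions for affine data \cite{RZZ}. Data of class $C^1$ can be reduced to smooth ones by a theorem of Avila \cite{Av}. To our knowledge, every available existence result for \eqref{problem} requires $\na v$ to be at least piecewise continuous.

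This is a real restriction, because weak limits of minimizing sequences are in general only Lipschitz. It is also hard to remove. Mollification destroys the condition $\det\na v=1$, and a bounded error in the Jacobian cannot in general be repaired by a bi-Lipschitz map \cite{BK,Mc}. The planar approximation theorem of Daneri and Pratelli \cite{DP} preserves neither the area nor the bi-Lipschitz constant. The recent approximation theorems for almost isometric maps \cite{CDM} and for Sobolev homeomorphisms in dimension three \cite{OA} control the error in integral norms and do not impose the volume constraint.

Our main result, Theorem \ref{main}, gives a universal constant $\eta_0>0$ such that, if $\e_3-\e_1\le\eta_0$, then \eqref{problem} is solvable for \emph{every} Lipschitz map satisfying \eqref{strict}. The margin in \eqref{strict} may be arbitrarily small, and it cannot be dropped (Remark \ref{sharp}). For nematic elastomers this yields a threshold (Corollary \ref{threshold}). Fix any boundary datum. Then, for all $a$ in a universal interval $(1,a_0]$ with at most one exception, a deformation of zero energy exists if and only if the infimum of the energy is zero.

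For arbitrary $\e_1,\e_2,\e_3$ we prove Theorem \ref{general}, which contains both Theorem \ref{main} and the result of \cite{ADD}. It applies, for instance, if $\na v$ has vanishing mean oscillation, or if $\na v^T\na v$ is continuous at almost every point. We do not know whether \eqref{strict} alone suffices when $\e_3-\e_1$ is large, and we have not computed $\eta_0$. In the geometrically linear model there is no such limitation: Theorem \ref{linear} covers all Lipschitz data.

The new ingredient is a smoothing operator which maps the class $\{\na v\in\Sigma(\ell,L)\}$ into itself when $\eta=L-\ell$ is small. Mollifying $v$ and then correcting the Jacobian changes the stretches by $O(\eta^2)$, which may be much more than the margin. We build a correction whose effect on the stretch in each direction is at most $C\eta$ times the averaged margin \emph{in that direction}. The average has to be taken with a slowly decaying kernel. Several ideas are borrowed. The Jacobian is corrected by Moser's flow \cite{Mo}, and the Piola identity is used as in \cite{FJM}. The corrector is organized like a paraproduct \cite{Bo}, and its commutators are estimated as in \cite{CET}. Absorbing nonlocal errors into a nonlocal gain is in the spirit of \cite{CV}.

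In Section \ref{sec:reg} we construct the smoothing operator on the whole space. Section \ref{sec:att} contains the attainment results, first for the nonlinear and then for the linear model. They rely on an approximation result in bounded domains, which is proved in Section \ref{sec:app}.

\section{An explicit regularization}\label{sec:reg}

Let $\cA$ be the set of Lipschitz maps $v:\R^3\to\R^3$ with $\na v\in\Sigma(\ell,L)$ a.e., and put $\eta:=L-\ell$. In this section $C$, $C_m$, and the constants in $O(\cdot)$ are universal. Superscripts denote components.

\begin{theorem}\label{smoothing}
There is $\eta_0>0$ such that, if $\eta\le\eta_0$, there exists an operator $\cS:\cA\to\cA\cap C^\infty(\R^3;\R^3)$ with the following properties.
\begin{itemize}
\item[(i)] $|\cS v-v|\le C$, and $|\na^m\cS v|\le C_m$ for $m\ge1$.
\item[(ii)] $\cS$ commutes with translations of the domain and of the range.
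\item[(iii)] If $v_{(n)}\to v$ locally uniformly in $\cA$, then $\cS v_{(n)}\to\cS v$ in $C^2_{loc}$.
\end{itemize}
\end{theorem}

If $\eta=0$, then $\cA$ consists of rigid motions and we take the identity. We assume from now on that $\eta>0$ is small, and we fix $v\in\cA$.

Let $B_k(x)$ be the ball with centre $x$ and radius $2^k$. Fix a radial function $\phi\in C_c^\infty(B_0(0))$ with $\phi\ge0$ and $\int\phi=1$, which is positive on $\{|x|\le1/2\}$. Set
\[
\phi_k:=8^{-k}\phi(2^{-k}\,\cdot),\qquad v_k:=\phi_k*v,\qquad
\rho:=\sum_{k\ge0}\frac{2}{3^{k+1}}\,\phi_k=\phi+\sum_{k\ge0}\frac{\phi_{k+1}-\phi_k}{3^{k+1}} .
\]
The ratio $1/3$ could be replaced by any number strictly between $1/4$ and $1/2$.

We have $\dist(\na v,SO(3))\le C\eta$. By the rigidity estimate \cite[Theorem 3.1]{FJM}, for every ball $B$ there is a rotation $R$ with $\fint_B|\na v-R|^2\le C\eta^2$. The kernels reproduce affine maps. Hence, for $k\in\mathbb Z$ and $m\ge0$,
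\begin{equation}\label{rigid}
\begin{gathered}
\dist(\na v_k,SO(3))\le C\eta,\qquad |\na^{m+2}v_k|\le C_m\eta\,2^{-(m+1)k},\\
|\na^m(v_{k+1}-v_k)|\le C_m\eta\,2^{(1-m)k},\qquad |v-v_0|\le C\eta .
\end{gathered}
\end{equation}
The last bound follows from the previous one by summing over $k<0$.

We treat the two bounds on the stretches together. Let $\Gamma:=\na v^T\na v$, and let the pair $(\Lambda,S)$ be either $(L,\,L^2I-\Gamma)$ or $(\ell,\,\Gamma-\ell^2I)$. In both cases $0\le S\le C\eta I$. The \emph{averaged margin} is the nonnegative quadratic form
\[
\sigma(x,\xi):=\xi\cdot(\rho*S)(x)\,\xi\le C\eta|\xi|^2 .
\]
Write $\langle f\rangle(x):=\sum_{k\ge0}3^{-k}\fint_{B_k(x)}|f|$. With $s:=\xi\cdot S\xi$, the choice of $\phi$ gives
\begin{equation}\label{harnack}
C^{-1}\langle s\rangle\le\sigma\le C\langle s\rangle,\qquad \phi*s+|\na(\phi*s)|+|\na_x\sigma|\le C\sigma .
\end{equation}
In particular, $\sigma(x',\xi)\le C\sigma(x,\xi)$ whenever $|x-x'|\le1$.

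Given a point $x$ and positively oriented orthonormal bases of the domain and of the range, we define
\begin{gather*}
p:=v^3-\Lambda x_3,\qquad \tilde v:=(v^1,v^2,p),\qquad D^2:=|\na p|^2+|\pa_3\tilde v|^2,\\
\omega_k:=\fint_{B_k(x)}\big(D^2+\eta|\pa_3p|\big).
\end{gather*}
Thus $D$ is the size of the third row and column of $\na\tilde v$. Note that $\omega_k\le8\omega_{k+1}$. The first lemma is a rigidity estimate which involves only one direction.

\begin{lemma}\label{korn}
For every $x\in\R^3$ and every unit vector $\xi$, the bases can be chosen so that $\pa_3=\pa_\xi$ and
\[
\sum_{k\ge0}3^{-k}\omega_k\le C\eta\,\sigma(x,\xi).
\]
\end{lemma}

\begin{proof}
All balls and all averages $\langle\cdot\rangle$ are centred at $x$. We first show that, for $q$ Lipschitz and $H$ bounded,
\begin{equation}\label{campanato}
\Delta q=\divv H\ \text{ in }\R^3,\quad \int_{B_0}\na q=0\qquad\Longrightarrow\qquad \langle|\na q|^2\rangle\le C\langle|H|^2\rangle .
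\end{equation}
Let $O_k^2$ be the mean square oscillation of $\na q$ on $B_k$. Comparing $q$ with the harmonic function that has the same values on $\pa B_{k+m}$, we get
\[
O_k^2\le C4^{-m}O_{k+m}^2+C8^m\fint_{B_{k+m}}|H|^2,
\]
with $C$ independent of $m\ge1$. Multiply by $3^{-k}$, sum over $k\ge0$, and fix $m$ with $C(3/4)^m\le1/2$. The sums are finite, so $\sum3^{-k}O_k^2\le C\langle|H|^2\rangle$. Since $\na q$ has mean zero on $B_0$,
\[
\fint_{B_k}|\na q|^2\le C\Big(\sum_{j=0}^kO_j\Big)^2\le C\sum_{j=0}^k2^{k-j}O_j^2 .
\]
Summing with the weights $3^{-k}$ proves \eqref{campanato}.

The matrix $G:=\fint_{B_0}\na v$ is within $C\eta$ of a rotation. So there are a unit vector $n$ and a number $\lambda=1+O(\eta)$ with $G^Tn=\lambda\xi$. The function $q(z):=n\cdot v(z)-\lambda\,\xi\cdot z$ satisfies $\int_{B_0}\na q=0$. Because $\det\na v=1$, the Piola identity says that
\[
(\cof\na v)^Tn=(\na v)^{-1}n=\Gamma^{-1}(\lambda\xi+\na q)
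\]
is divergence free. With $T:=\Lambda^2\Gamma^{-1}-I=\pm\Gamma^{-1}S$, this reads
\[
\Delta q=-\divv\big(T(\lambda\xi+\na q)\big).
\]
Here $|T|\le C\eta$ and $|T\xi|^2\le C|S\xi|^2\le C\eta s$. By \eqref{campanato} and \eqref{harnack},
$\langle|\na q|^2\rangle\le C\eta\sigma+C\eta^2\langle|\na q|^2\rangle$. For small $\eta$ it follows that $\langle|\na q|^2\rangle\le C\eta\sigma$.

Next, the identity
\[
\na v^T\big(\pa_\xi v-\Lambda^2\lambda^{-1}n\big)=(\Gamma-\Lambda^2I)\xi-\Lambda^2\lambda^{-1}\na q
\]
gives $\langle|\pa_\xi v-\Lambda^2\lambda^{-1}n|^2\rangle\le C\eta\sigma$. Since $\big||\pa_\xi v|-\Lambda\big|^2\le Cs^2\le C\eta s$, we deduce that $|\lambda-\Lambda|^2\le C\eta\sigma$. Choose bases whose third vectors are $\xi$ in the domain and $n$ in the range. We have proved that $\langle D^2\rangle\le C\eta\sigma$. Finally,
\begin{equation}\label{stretch}
|\pa_3v|^2-\Lambda^2=2\Lambda\,\pa_3p+|\pa_3\tilde v|^2 .
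\end{equation}
The left-hand side equals $\pm s$, so $\langle\pa_3p\rangle\le C\sigma$.
\end{proof}

For Lipschitz maps $u,u'$, put $w:=u'-u$ and $u_\tau:=u+\tau w$, and define the \emph{flux}
\[
\cF(u,u'):=\int_0^1(\cof\na u_\tau)^Tw\,d\tau .
\]
By the Piola identity,
\begin{equation}\label{divF}
\divv\cF(u,u')=\det\na u'-\det\na u .
\end{equation}
The flux does not depend on the choice of the bases. Its third component is
\begin{equation}\label{F3}
\cF^3=\int_0^1\sum_{i,j,l}\epsilon_{ijl}\,w^i\,\pa_1u_\tau^j\,\pa_2u_\tau^l\,d\tau ,
\end{equation}
and the other two are obtained by permuting $\pa_1,\pa_2,\pa_3$ cyclically. Subtracting $\Lambda x_3$ from the third components of $u$ and $u'$ does not change $\cF^3$.

Let $k\ge0$ and $(u,u')=(v_k,v_{k+1})$. For $k=0$ we also allow $(u,u')=(v_0,\phi*v_0)$. Each component of $2^{-k}\cF$ is the integral in $\tau$ of a signed sum of products of three \emph{factors}: one component of $2^{-k}w$ and two entries of $\na u_\tau$. Put
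\[
\|A\|:=\sum_{m=0}^22^{mk}\sup_{B_0(x)}|\na^mA| .
\]
By \eqref{rigid} we have $|2^{-k}w|\le C\eta$, and every factor $A$ satisfies
\begin{equation}\label{factor}
|A|\le C,\qquad |\na^mA|\le C_m\eta\,2^{-mk}\quad(m\ge1),\qquad \|\pa_3A\|\le C2^{-k}\omega_{k+2}^{1/2}.
\end{equation}
The last bound holds because $\pa_3A$ is a convolution of a component of $\pa_3\tilde v$. In each product of \eqref{F3}, exactly one factor is a convolution of $p$. We call it the \emph{$p$-factor}. By the definition of $\omega_k$, together with Poincar\'e's inequality if it is $2^{-k}w^3$, it satisfies
\begin{equation}\label{pfactor}
\|A\|\le C\omega_{k+2}^{1/2},\qquad \eta\,\|\pa_3A\|\le C2^{-k}\omega_{k+2}.
\end{equation}
These bounds, and the next two lemmas, hold for every choice of the bases.

\begin{lemma}\label{flux}
Let $(X,u')$ be one of the pairs
\[
(\cF(v_0,v_1),\ v_1),\qquad(\cF(v_0,\phi*v_0),\ \phi*v_0),\qquad(\phi*\cF(v,v_0),\ \phi*v_0).
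\]
Then $|\na^mX|\le C_m\eta$ for $m\ge0$, and at the point $x$
\[
|X^3|+|\na X^3|\le C\omega_2^{1/2},\qquad |\pa_3X^3-\pa_3(u'-v_0)^3|\le C\omega_2 .
\]
\end{lemma}

\begin{proof}
For the first two pairs, only the last estimate is not immediate from \eqref{factor} and \eqref{pfactor}. Apply $\pa_3$ to \eqref{F3}. If it falls on a factor other than the $p$-factor, the result is $O(\omega_2^{1/2}\cdot\omega_2^{1/2})$. If it falls on $\pa_1u^3_\tau$ or $\pa_2u^3_\tau$, the result is $O(\omega_2)$, because $|w|\le C\eta$. What remains is
\[
\pa_3w^3\int_0^1(\cof\na u_\tau)_{33}\,d\tau .
\]
Expanding $\det\na u_\tau=1+O(\eta)$ along the third column gives $(\cof\na u_\tau)_{33}=1+O(\eta+\omega_2^{1/2})$. Since $(\eta+\omega_2^{1/2})|\pa_3w^3|\le C\omega_2$, the estimate follows.

For the third pair, put $p_0:=\phi*p$, $\tilde v_0:=\phi*\tilde v$, and $\tilde\cF:=\cF(\tilde v,\tilde v_0)$. Then $\cF^3(v,v_0)=\tilde\cF^3$. We have
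\[
|v-v_0|\le C\eta,\qquad \|p-p_0\|_{L^2(B_0(x))}\le C\omega_1^{1/2}.
\]
So $|\cF(v,v_0)|\le C\eta$ and $\|\tilde\cF^3\|_{L^1(B_0(x))}\le C\omega_1^{1/2}$. Putting the derivatives on $\phi$ gives all the estimates but the last. For that one we use \eqref{divF} in the form
\begin{equation}\label{rough}
\pa_3\tilde\cF^3=\det\na\tilde v_0-\det\na\tilde v-\pa_1\tilde\cF^1-\pa_2\tilde\cF^2 .
\end{equation}
Every product in $\tilde\cF^1$ and $\tilde\cF^2$ contains one derivative $\pa_3$ and one factor built from $p$. If the derivative acts on that factor, the product is at most $C\eta(|\pa_3p|+|\pa_3p_0|)$. Otherwise it contains two factors whose norms in $L^2(B_0(x))$ are at most $C\omega_1^{1/2}$. Hence $\tilde\cF^1$ and $\tilde\cF^2$ have norm at most $C\omega_1$ in $L^1(B_0(x))$.

Moreover, $1=\det\na v=\Lambda(\cof\na v)_{33}+O(D)$. Therefore
\[
\det\na\tilde v=\pa_3p\,(\cof\na v)_{33}+O(D^2)=\pa_3p+O(D^2+\eta|\pa_3p|).
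\]
In the same way, using $\det\na v_0=1+O(\eta)$, we get $\det\na\tilde v_0=\pa_3p_0+O(\omega_1)$ on $B_0(x)$. Convolving \eqref{rough} with $\phi$ yields $\pa_3X^3(x)=\pa_3(\phi*p_0-p_0)(x)+O(\omega_1)$, as required.
\end{proof}

We can now construct the field that corrects the Jacobian of $v_0$.

\begin{lemma}\label{corrector}
The vector field
\begin{equation}\label{b}
b:=\cF(v_0,\phi*v_0)-\phi*\cF(v,v_0)+\sum_{k\ge0}\Big[\cF(\phi*v_k,\phi*v_{k+1})-\phi*\cF(v_k,v_{k+1})\Big]
\end{equation}
satisfies $\divv b=1-\det\na v_0$ and $|\na^mb|\le C_m\eta$ for $m\ge0$. At the point $x$,
\[
|b^3|+|\na b^3|\le C\sum_{k\ge0}2^{-k}\omega_k^{1/2},\qquad |\pa_3b^3|\le C\sum_{k\ge0}4^{-k}\omega_k .
\]
\end{lemma}

\begin{proof}
Lemma \ref{flux} bounds the difference of the first two terms, since the contributions $\pa_3(u'-v_0)^3$ cancel. The $k$-th term of the series is $2^k$ times the integral in $\tau$ of a signed sum of commutators
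\[
[A_1,A_2,A_3]:=\phi*(A_1A_2A_3)-(\phi*A_1)(\phi*A_2)(\phi*A_3),
\]
where the $A_i$ are the factors of $2^{-k}\cF(v_k,v_{k+1})$. Write each $A_i$ as $(\phi*A_i)(x)$ plus a remainder. The terms that are linear in the remainders vanish, so
\begin{equation}\label{comm}
\big|[A_1,A_2,A_3](x)\big|\le C\sum_{\{i,j,l\}=\{1,2,3\}}\sup|A_i|\,\sup|\na A_j|\,\sup|\na A_l| ,
\end{equation}
with suprema over $B_0(x)$. The commutator also obeys the Leibniz rule.

By \eqref{factor} and \eqref{pfactor}, the $k$-th term and its derivatives are thus $O(\eta2^{-k})$. Its third component and the gradient of that component are $O(2^{-k}\omega_{k+2}^{1/2})$. Now apply $\pa_3$ to the third component. If $\pa_3$ does not fall on the $p$-factor, we obtain at most
\[
C\,2^k\cdot4^{-k}\cdot2^{-k}\omega_{k+2}^{1/2}\cdot\omega_{k+2}^{1/2}=C4^{-k}\omega_{k+2}.
\]
Suppose that it falls on the $p$-factor $A$. In each summand of \eqref{comm} at least one of the other two factors is differentiated, and this gains a factor $\eta$. We obtain at most $C2^k4^{-k}\eta\|\pa_3A\|\le C4^{-k}\omega_{k+2}$. Summing over $k$ proves the estimates.

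Put $Q(u):=\phi*\det\na u-\det\na(\phi*u)$. By \eqref{divF}, the first two terms of \eqref{b} together have divergence $Q(v)-Q(v_0)$, and the $k$-th term of the series has divergence $Q(v_k)-Q(v_{k+1})$. By \eqref{rigid}, $Q(v_k)\to0$ uniformly. Hence $\divv b=Q(v)=1-\det\na v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothing}]
\noindent{\bf Step 1: the construction.}
For $k\ge0$, let $b_{(k)}$ be the field \eqref{b} associated with $2^{-k}v(2^k\cdot)\in\cA$, and put $b_k:=2^kb_{(k)}(2^{-k}\cdot)$. Then $b_0=b$ and $\divv b_k=1-\det\na v_k$. Define
\[
Z:=\sum_{k\ge0}3^{-k-1}\big(\cF(v_k,v_{k+1})+b_{k+1}-b_k\big).
\]
By Lemmas \ref{flux} and \ref{corrector} and scaling, the $m$-th derivatives of the $k$-th bracket are $O(\eta2^{(1-m)k})$. So $|\na^mZ|\le C_m\eta$ for $m\ge0$. By \eqref{divF}, $\divv Z=0$. Set
\[
J_t:=(2-t)+(t-1)\det\na v_0,\qquad
Y_t:=\begin{cases}Z&\text{for }0\le t<1,\\ b/J_t&\text{for }1\le t\le2.\end{cases}
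\]
Note that $J_t=1+O(\eta)$ and $|\na^mY_t|\le C_m\eta$. Let $\psi_t$ be the flow of $Y_t$, with $\psi_0$ the identity, and define
\[
\cS v:=v_0\circ\psi_2 .
\]
We have $\det\na\psi_1=1$. For $1\le t\le2$ the product $J_t(\psi_t)\det\na\psi_t$ is constant in $t$, because $\pa_tJ_t+\divv(J_tY_t)=0$. Hence $\det\na\cS v=1$.

Properties (i) and (ii) are clear. For (iii), note that the mollifications of $v_{(n)}$ converge locally uniformly with all their derivatives. So does $\phi*\cF(v_{(n)},\phi*v_{(n)})$, since cofactors of gradients are weakly$*$ continuous. The series defining $b$ and $Z$ converge with all their derivatives, uniformly in $n$. Thus the fields $Y_t$, and with them their flows, converge in $C^m_{loc}$ for every $m$. It remains to bound the stretches of $\cS v$.

\smallskip\noindent{\bf Step 2: estimates in one direction.}
We claim that, at every point and for every unit vector $\xi$,
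\begin{align}
|\na(Y_t\cdot\xi)|&\le C\sqrt{\eta\sigma},\label{E1}\\
2\Lambda^2\,\xi\cdot\na Y_t\,\xi&=O(\eta\sigma)+\begin{cases}(\rho-\phi)*|\pa_\xi v|^2&\text{if }t<1,\\0&\text{if }t\ge1,\end{cases}\label{E2}\\
|\pa_\xi v_0|^2&=\phi*|\pa_\xi v|^2+O(\eta\sigma).\label{E3}
\end{align}
These statements do not involve the bases, so at each point we may use the bases given by Lemma \ref{korn}. By that lemma and the Cauchy--Schwarz inequality,
\begin{gather*}
\sum_{k,j\ge0}3^{-k}4^{-j}\omega_{k+j}\le C\sum_{k\ge0}3^{-k}\omega_k\le C\eta\sigma,\\
\sum_{k,j\ge0}3^{-k}2^{-j}\omega_{k+j}^{1/2}\le C\sum_{k\ge0}2^{-k}\omega_k^{1/2}\le C\sqrt{\eta\sigma}.
\end{gather*}
For $t\ge1$, \eqref{E1} and \eqref{E2} follow from Lemma \ref{corrector} and the bound $|\pa_3J_t|\le C|\na\pa_3v_0|\le C\omega_0^{1/2}$. For $t<1$ we apply Lemmas \ref{flux} and \ref{corrector} at scale $2^k$, which replaces $\omega_j$ by $\omega_{k+j}$. This gives \eqref{E1}, and also
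\[
\pa_3Z^3=\sum_{k\ge0}3^{-k-1}(\phi_{k+1}-\phi_k)*\pa_3p+O(\eta\sigma)=(\rho-\phi)*\pa_3p+O(\eta\sigma).
\]
By \eqref{stretch}, $2\Lambda^2\pa_3p=|\pa_3v|^2-\Lambda^2+O(D^2+\eta|\pa_3p|)$. As $\int(\rho-\phi)=0$, this proves \eqref{E2}. Finally, $\phi*|\pa_3v|^2-|\pa_3v_0|^2$ is the variance of $\pa_3\tilde v$ with respect to $\phi$, and it is at most $C\omega_0$. This proves \eqref{E3}.

Let $P$ be either the symmetric part of $\na Y_t$ or the matrix $\na v_0^T\na v_0-\Lambda^2I$. By \eqref{E2}, \eqref{E3}, and \eqref{harnack}, we have $|\zeta\cdot P\zeta|\le C\sigma(x,\zeta)$ for all $\zeta$. Polarization gives $|\zeta'\cdot P\zeta|\le C\sigma(x,\zeta')^{1/2}\sigma(x,\zeta)^{1/2}$. So $|P|\le C\eta$ and $|P\xi|\le C\sqrt{\eta\sigma}$, where $\sigma=\sigma(x,\xi)$. Consequently
\begin{equation}\label{polar}
\zeta\cdot P\zeta=\xi\cdot P\xi+O(\eta\sigma)\qquad\text{whenever}\quad\zeta=\xi+O(\sqrt{\eta\sigma}).
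\end{equation}
Since $\na Y_t\,\xi=2\,\mathrm{sym}(\na Y_t)\xi-\na(Y_t\cdot\xi)$, we also obtain from \eqref{E1} that
\begin{equation}\label{E4}
|\na Y_t\,\xi|\le C\sqrt{\eta\sigma}.
\end{equation}

\smallskip\noindent{\bf Step 3: the stretches of $\cS v$.}
Fix $x$ and a unit vector $\xi$. Put $\sigma:=\sigma(x,\xi)$, $x_t:=\psi_t(x)$, and $\zeta_t:=\na\psi_t(x)\xi$. We have $|x_t-x|\le C\eta$. By \eqref{harnack}, $\sigma(x_t,\xi)\le C\sigma$, and the values of $\rho*|\pa_\xi v|^2$ and $\phi*|\pa_\xi v|^2$ at $x_t$ differ from their values at $x$ by $O(\eta\sigma)$.

Since $\dot\zeta_t=\na Y_t(x_t)\zeta_t$, estimate \eqref{E4} and Gronwall's lemma give $|\zeta_t-\xi|\le C\sqrt{\eta\sigma}$. Integrate $\frac d{dt}|\zeta_t|^2=2\zeta_t\cdot\na Y_t(x_t)\zeta_t$ using \eqref{polar} and \eqref{E2}. This yields
\[
\Lambda^2|\zeta_2|^2=\Lambda^2+\big((\rho-\phi)*|\pa_\xi v|^2\big)(x)+O(\eta\sigma).
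\]
On the other hand, \eqref{polar} and \eqref{E3} give
\[
|\na v_0(x_2)\zeta_2|^2-\Lambda^2|\zeta_2|^2=\big(\phi*|\pa_\xi v|^2\big)(x)-\Lambda^2+O(\eta\sigma).
\]
Adding the two identities, we find
\[
|\pa_\xi\cS v(x)|^2=\big(\rho*|\pa_\xi v|^2\big)(x)+O(\eta\sigma).
\]
For $\Lambda=L$ the right-hand side is at most $L^2-(1-C\eta)\sigma$. For $\Lambda=\ell$ it is at least $\ell^2+(1-C\eta)\sigma$. The map $\cS v$ does not depend on $\Lambda$, so $\cS v\in\cA$ as soon as $C\eta\le1$.
\end{proof}

\section{Convex integration from Lipschitz data}\label{sec:att}

Throughout this section $\Om$ is a bounded Lipschitz domain, and $\eta_0$ is the constant of Theorem \ref{smoothing}. We use two standard facts.

\emph{Patching.} Suppose that a Lipschitz map $v$ is replaced, on each of countably many disjoint balls $B_i\subseteq\Om$, by a map $y_i$ with $y_i=v$ on $\pa B_i$ and $\sup_i\|\na y_i\|_\infty<\infty$. Then the new map is Lipschitz and equals $v$ on $\pa\Om$. Indeed, the maps $y_i-v$, extended by zero, are equi-Lipschitz and are nonzero only on disjoint sets.

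\emph{Closure.} If $\na z_n\to\na v$ weakly$*$ in $L^\infty$ and $\dist(\na z_n,\Sigma(\ell,L))\to0$ in measure, then $\na v\in\Sigma(\ell,L)$ a.e. Indeed, minors are weakly$*$ continuous, and $\Sigma(\ell,L)$ is defined by $\det F=1$ together with the bounds $L$ and $1/\ell$ on the operator norms of $F$ and $\cof F$.

\subsection{The nonlinear case}

\begin{theorem}\label{main}
Assume that $\e_3-\e_1\le\eta_0$. Then, for every Lipschitz map $v:\Om\to\R^3$ satisfying \eqref{strict} and every $\ep>0$, problem \eqref{problem} has a Lipschitz solution.
\end{theorem}

This is a special case of the next result, in which $\e_1,\e_2,\e_3$ are arbitrary and the hypotheses are local. We write $G\in VMO(U)$ if the mean oscillation of $G$ on balls contained in $U$ tends to zero uniformly with the radius.

\begin{theorem}\label{general}
Let $v:\Om\to\R^3$ be Lipschitz. Suppose that almost every point of $\Om$ is the centre of a ball $B\subseteq\Om$ on which one of the following conditions holds.
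\begin{itemize}
\item[(a)] $\na v\,F^{-1}\in\Sigma(\ell,L)$ a.e. in $B$, for some $F\in\Sigma$ and $0<\ell\le1\le L$ with
\[
L-\ell\le\eta_0,\qquad \ell\,\lambda_1(F)>\e_1,\qquad L\,\lambda_3(F)<\e_3 .
\]
\item[(b)] $\na v\in VMO(B)$, and \eqref{strict} holds with $B$ in place of $\Om$.
\end{itemize}
Then problem \eqref{problem} has a Lipschitz solution for every $\ep>0$.
\end{theorem}

Condition (b) covers all the data allowed in \cite{ADD}, as well as data in $W^{2,3}_{loc}$. If $\det\na v=1$ a.e., condition (a) holds near every point where $\na v^T\na v$ is continuous and has its eigenvalues in $(\e_1^2,\e_3^2)$. To see this, take for $F$ the square root of $\na v^T\na v$ at that point.

The proof combines the following known result with an approximation result, which is proved in Section \ref{sec:app}.

\begin{theorem}[{\cite[Theorem 3.2]{ADD}}]\label{known}
If $v\in C^{1,\alpha}(\overline\Om;\R^3)$ for some $0<\alpha<1$ and \eqref{strict} holds, then \eqref{problem} has a Lipschitz solution for every $\ep>0$.
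\end{theorem}

\begin{prop}\label{approx}
Let $U\subset\R^3$ be bounded and open, and let $v:U\to\R^3$ be Lipschitz with $\na v\in\Sigma(\ell,L)$ a.e. Assume that $L-\ell\le\eta_0$ or that $\na v\in VMO(U)$. Then for every $\delta\in(0,\ell)$ there is $w\in C^\infty(U;\R^3)$ such that
\[
\na w\in\Sigma(\ell-\delta,L+\delta),\qquad |w-v|\le\delta\dist(\cdot,\pa U)\qquad\text{in }U.
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Conditions (a) and (b) pass to smaller balls. By Vitali's theorem, almost all of $\Om$ is covered by countably many disjoint balls on each of which one of them holds. Let $B$ be such a ball.

In case (b), apply Proposition \ref{approx} to $v$ on $B$. In case (a), apply it to $z\mapsto v(F^{-1}z)$ on the ellipsoid $FB$, and compose the result with $F$. The singular values of the gradient of this composition lie in $[(\ell-\delta)\lambda_1(F),(L+\delta)\lambda_3(F)]$. In both cases, for small $\delta$ we obtain a map $w\in C^\infty(B;\R^3)$ which satisfies \eqref{strict} on $B$, equals $v$ on $\pa B$, and has $|w-v|\le\ep/2$.

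Now cover almost all of $B$ by disjoint balls whose closures lie in $B$. On each of them apply Theorem \ref{known} to $w$, with $\ep/2$ in place of $\ep$. All the gradients involved lie in the bounded set $\Sigma(\e_1,\e_3)$. Patching twice gives a Lipschitz solution of \eqref{problem}, which proves Theorem \ref{general}.

Under the hypotheses of Theorem \ref{main}, condition (a) holds on every ball with $F=I$, $\ell=\essinf_\Om\lambda_1(\na v)$, and $L=\esssup_\Om\lambda_3(\na v)$.
\end{proof}

Since Theorem \ref{main} asks for no extra regularity, it can be applied to weak limits of minimizing sequences. Let $W_a$ be the density \eqref{W} with $\e_1=\e_2=a^{-1/6}$ and $\e_3=a^{1/3}$. Define $a_0>1$ by $a_0^{1/3}-a_0^{-1/6}=\eta_0$. Given $\varphi:\pa\Om\to\R^3$, put
\[
m(a):=\inf\Big\{\int_\Om W_a(\na y)\,dx:\ y\in W^{1,2}(\Om;\R^3),\ \det\na y=1\text{ a.e.},\ y=\varphi\text{ on }\pa\Om\Big\},
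\]
with $\inf\emptyset=+\infty$.

\begin{cor}\label{threshold}
For every $\varphi$ there is $a_*\in[1,a_0]$ with the following property. If $1<a<a_*$, then $m(a)>0$. If $a_*<a\le a_0$, then $m(a)=0$ and the infimum is attained by a Lipschitz map.
\end{cor}

\begin{proof}
It suffices to show that, if $1<a<a'\le a_0$ and $m(a)=0$, then some admissible Lipschitz map has $W_{a'}(\na y)=0$ a.e. Let $(y_n)$ be a minimizing sequence for $m(a)$, and let $K$ be the zero set of $W_a$. The function $W_a$ is continuous on $\Sigma$ and grows at least quadratically, so $\dist(\na y_n,K)\to0$ in $L^2$. Along a subsequence, $y_n\rightharpoonup v$ in $W^{1,2}$, and $v=\varphi$ on $\pa\Om$.

By Lipschitz truncation \cite[Proposition A.1]{FJM}, for $t>0$ there are maps $z_n$ with
\[
\|\na z_n\|_\infty\le Ct,\qquad \|\na z_n-\na y_n\|_2^2\le C\int_{\{|\na y_n|>t\}}|\na y_n|^2 .
\]
For $t=2\max_K|F|$ the last integral tends to zero. By closure, $\na v\in\Sigma(a^{-1/6},a^{1/3})$ a.e. Thus $v$ is Lipschitz and satisfies \eqref{strict} for the parameter $a'$, and Theorem \ref{main} applies.
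\end{proof}

\begin{remark}\label{sharp}
Neither strict inequality in \eqref{strict} can be relaxed. Let $F\in\Sigma(\e_1,\e_3)$, and let $y$ be Lipschitz with $\na y\in K$ a.e. and $y=Fx$ on $\pa\Om$. The averages of $\na y$ and $\cof\na y$ over $\Om$ are $F$ and $\cof F$.

If $|F\xi|=\e_3$ for a unit vector $\xi$, then $|\pa_\xi y|\le\e_3$ forces $\pa_\xi y=F\xi$ a.e. If instead $F\xi=\e_1n$ for unit vectors $\xi$ and $n$, the same argument gives $(\cof\na y)\xi=n/\e_1$, that is, $\na y^Tn=\e_1\xi$. Since $\e_1$ is the least singular value of $\na y$, we again get $\pa_\xi y=F\xi$.

In both cases the boundary condition gives $y=Fx$ in $\Om$. So for such $F$ there is no solution unless $F\in K$.
\end{remark}

\subsection{The geometrically linear case}

Let $\Om\subset\R^d$ with $d\in\{2,3\}$. Write $e(u)$ for the symmetric part of $\na u$, and $\mu_1\le\dots\le\mu_d$ for ordered eigenvalues. In the linear model of \cite{ADD}, the wells are the trace-free symmetric matrices with eigenvalues $-\frac12,-\frac12,1$ if $d=3$, and those with norm $3/(2\sqrt2)$ if $d=2$.

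\begin{theorem}\label{linear}
Let $v:\Om\to\R^d$ be Lipschitz with $\divv v=0$. If $d=3$, assume that $\essinf_\Om\mu_1(e(v))>-\frac12$ and $\esssup_\Om\mu_3(e(v))<1$. If $d=2$, assume that $\esssup_\Om|e(v)|<3/(2\sqrt2)$. Then for every $\ep>0$ there is a Lipschitz map $u$ such that $e(u)$ is a well a.e. in $\Om$, $u=v$ on $\pa\Om$, and $\|u-v\|_\infty\le\ep$.
\end{theorem}

For piecewise affine $v$ this is \cite[Theorems 3.6 and 3.7]{ADD}. We reduce the general case to that one with the linear analogue of Proposition \ref{approx}, also proved in Section \ref{sec:app}.

\begin{prop}\label{approxlin}
Let $U\subset\R^d$ be bounded and open, let $\mathcal C$ be a compact convex set of trace-free matrices, and let $v:U\to\R^d$ be Lipschitz with $\na v\in\mathcal C$ a.e. Then for every $\delta>0$ there is $w\in C^\infty(U;\R^d)$ with $\divv w=0$, $\dist(\na w,\mathcal C)\le\delta$, and $|w-v|\le\delta\dist(\cdot,\pa U)$.
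\end{prop}

\begin{proof}[Proof of Theorem \ref{linear}]
Apply Proposition \ref{approxlin} with $U=\Om$ and with $\mathcal C$ the closed convex hull of the essential range of $\na v$. Cover almost all of $\Om$ by disjoint balls whose closures lie in $\Om$. By \cite[Proposition 4.2]{ADD}, on each ball $w$ is within $\delta$ in $W^{1,\infty}$ of a piecewise affine, Lipschitz, divergence-free map with the same boundary values. Patching gives a piecewise affine Lipschitz datum which equals $v$ on $\pa\Om$. Its gradient is within $2\delta$ of $\mathcal C$. The hypotheses of the theorem are convex conditions on $\na v$, so this datum satisfies them when $\delta$ is small. The piecewise affine case then gives $u$.
\end{proof}

\section{Appendix}\label{sec:app}

Here we prove Propositions \ref{approx} and \ref{approxlin}. We first glue together rescaled smoothings given by Theorem \ref{smoothing}, and then remove the small error in the Jacobian that the gluing creates. Constants may now depend on $L$ or on $\mathcal C$, but not on the parameters $\kappa$ and $M$ introduced below.

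Let $0<\kappa\le1/100$ and $r(x):=\kappa\dist(x,\pa U)$. There is a Whitney partition of unity $(\chi_j)$ on $U$ with
\[
\chi_j\in C_c^\infty(B(x_j,r_j)),\qquad r_j=r(x_j),\qquad |\na^m\chi_j|\le C_mr_j^{-m},
\]
such that each ball $B(x_j,10r_j)$ meets at most $C$ of the others; see \cite[Section 1.4]{Ho}. We call $i$ and $j$ \emph{neighbours} if $B(x_i,r_i)$ meets $B(x_j,r_j)$. In that case $r_i/r_j=1+O(\kappa)$ and $B(x_i,r_i)\subset B(x_j,4r_j)$.

\begin{lemma}\label{glue}
Under the hypotheses of Proposition \ref{approx}, for small $\kappa$ there is $g\in C^\infty(U;\R^3)$ such that, with $f:=1-\det\na g$,
\[
|g-v|\le Cr,\qquad \dist(\na g,\Sigma(\ell,L))+|f|+r|\na f|\le\theta(\kappa),
\]
where $\theta(\kappa)\to0$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
If $L-\ell\le\eta_0$, let $\mathcal B:=\cA$ and let $\cS$ be given by Theorem \ref{smoothing}. Otherwise, let $\mathcal B$ be the set of affine maps in $\cA$ and let $\cS$ be the identity. Properties (i)--(iii) of Theorem \ref{smoothing} hold on $\mathcal B$ in both cases. Consider the blow-ups
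\[
v_{x,\kappa}(z):=\frac{v(x+r(x)z)-v(x)}{r(x)},\qquad x\in U,\quad|z|<1/\kappa .
\]
Every sequence of blow-ups with $\kappa\to0$ has a subsequence that converges locally uniformly. The limit lies in $\cA$ by closure, and it is affine if $\na v\in VMO(U)$. So the limit lies in $\mathcal B$. It follows that there is a function $\theta_1(\kappa)\ge\kappa$, tending to zero with $\kappa$, such that for every $j$ some $u_j\in\mathcal B$ satisfies $|u_j-v_{x_j,\kappa}|\le\theta_1$ on $\{|z|<1/\theta_1\}$. Define
\[
y_j(x):=v(x_j)+r_j\,(\cS u_j)\Big(\frac{x-x_j}{r_j}\Big),\qquad g:=\sum_j\chi_jy_j .
\]
On $B(x_j,r_j)$ we have $\na y_j\in\Sigma(\ell,L)$, $|y_j-v|\le Cr_j$, and $|\na^2y_j|\le C/r_j$.

We claim that, uniformly over neighbours $i,j$,
\begin{equation}\label{overlap}
\max_{m\le2}\ \sup_{B(x_j,r_j)}r_j^{m-1}|\na^m(y_i-y_j)|\to0\qquad\text{as }\kappa\to0 .
\end{equation}
Take any sequence $\kappa\to0$ with corresponding pairs of neighbours. Along a subsequence, $v_{x_j,\kappa}\to u\in\mathcal B$ and $(x_i-x_j)/r_j\to z_0$, while $r_i/r_j\to1$. Then $u_j\to u$ and $u_i\to u(z_0+\cdot)-u(z_0)$ locally uniformly. By (ii) and (iii), both
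\[
\frac{y_j(x_j+r_j\,\cdot)-v(x_j)}{r_j}\qquad\text{and}\qquad\frac{y_i(x_j+r_j\,\cdot)-v(x_j)}{r_j}
\]
converge to $\cS u$ in $C^2_{loc}$. This proves \eqref{overlap}.

Since $g-y_j=\sum_i\chi_i(y_i-y_j)$, the convergence \eqref{overlap} also holds with $g$ in place of $y_i$. The lemma follows, because $\det\na y_j=1$.
\end{proof}

\begin{lemma}\label{divergence}
Let $M\ge1$ and $M\kappa\le1/100$. Suppose that $f\in C^\infty(U)$ satisfies $|f|+r|\na f|\le M^{-2}$, and that $f=\divv H$ in the sense of distributions with $|H|\le Cr$. Then there is a smooth vector field $c$ on $U$ with
\[
\divv c=f,\qquad |c|\le Cr,\qquad |\na c|\le C/M .
\]
\end{lemma}

\begin{proof}
Take the partition of unity associated with $M\kappa$ instead of $\kappa$, and call its radii $R_j=Mr(x_j)$. Put $\beta_j:=R_j^{-3}\phi((\cdot-x_j)/R_j)$ and
\[
\alpha_{ji}:=\int(\chi_j\na\chi_i-\chi_i\na\chi_j)\cdot H\,dx .
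\]
These numbers are antisymmetric, and they vanish unless $i$ and $j$ are neighbours. Moreover, $|\alpha_{ji}|\le CR_j^3/M$ and $\sum_i\alpha_{ji}=\int\chi_jf$. Therefore
\[
f=\sum_j\Big(\chi_jf-\beta_j\int\chi_jf\Big)+\frac12\sum_{i,j}\alpha_{ji}(\beta_j-\beta_i).
\]
Each term $h$ in these sums has integral zero and compact support in the open cube with centre $x_j$ and side $8R_j$. It also satisfies $|h|+R_j|\na h|\le C/M$. Integrating in one variable at a time, as in \cite{Mo}, we write $h=\divv c_h$, where $c_h$ is smooth, is compactly supported in the same cube, and satisfies $R_j^{-1}|c_h|+|\na c_h|\le C/M$. The cubes lie in the balls $B(x_j,10R_j)$ and so have bounded overlap. Thus $c:=\sum c_h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Fix a large $M$, and take $\kappa$ so small that $M\kappa\le1/100$ and $\theta(\kappa)\le M^{-2}$. Let $g$ and $f$ be given by Lemma \ref{glue}. By \eqref{divF}, $f=\divv\cF(g,v)$, and $|\cF(g,v)|\le Cr$. Let $c$ be given by Lemma \ref{divergence}, and put
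\[
Y_t:=\frac c{1-tf},\qquad 0\le t\le1 .
\]
Then $|Y_t|\le C\kappa\dist(\cdot,\pa U)$ and $|\na Y_t|\le C/M$. So the flow $\psi_t$ of $Y_t$ stays in $U$, and it satisfies $|\psi_t(x)-x|\le Cr(x)$ and $|\na\psi_t-I|\le C/M$. As in Step 1 of the proof of Theorem \ref{smoothing}, $(1-tf(\psi_t))\det\na\psi_t=1$.

Hence $w:=g\circ\psi_1$ is smooth and $\det\na w=1$. The singular values of $\na w$ lie in $[\ell-C/M,L+C/M]$, and $|w-v|\le C\kappa\dist(\cdot,\pa U)$. Since $\kappa\le1/M$, it suffices to take $M\ge C/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approxlin}]
The proofs of Lemmas \ref{glue} and \ref{divergence} work in $\R^d$, with $R_j^{\pm d}$ in place of $R_j^{\pm3}$. In the first one, let $\mathcal B$ be the set of Lipschitz maps on $\R^d$ with gradient in $\mathcal C$, and let $\cS u:=\phi*u$. By convexity, $\mathcal B$ is closed under locally uniform convergence and invariant under $\cS$. We obtain a smooth map $g$ such that, with $f:=-\divv g=\divv(v-g)$,
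\[
|g-v|\le Cr,\qquad \dist(\na g,\mathcal C)+|f|+r|\na f|\le\theta(\kappa).
\]
Choose $M$ and $\kappa$ as in the previous proof, let $c$ be given by Lemma \ref{divergence}, and set $w:=g+c$.
\end{proof}

\end{document}
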